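\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\LR}{\mathtt{LR}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
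\title[A counting proof of stable branching bijections]
{A counting proof of the stable branching bijections for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{branching rules, classical groups, crystal graphs, spinor model}
\subjclass[2020]{17B37, 22E46, 05E10}

\begin{abstract}
Kwon proved that the tensor product rule and the Levi branching rule given by his spinor model of crystals of types $B$, $C$, $D$ reduce to the classical stable formulas by an explicit bijection. We give a short proof of both bijections, the same in all three types. The Separation Lemma, on which the original proof rests, is replaced by an inequality that follows from the Poincar\'e--Birkhoff--Witt theorem. The argument also works in a larger range of highest weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stable branching rules}
When the rank is large compared with the highest weight, many branching multiplicities for classical groups are sums of products of Littlewood--Richardson coefficients. The first formulas of this kind are Littlewood's rules for restricting from ${\rm GL}_n$ to ${\rm Sp}_n$ and ${\rm O}_n$ \cite{Lw}; a general account is given in \cite{HTW}. For arbitrary highest weights there are alternating formulas \cite{EW}, and Sundaram found a positive rule for ${\rm Sp}_n$ \cite{Su}.

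In \cite{K18}, Kwon gave positive rules, valid for all highest weights, in terms of the spinor model $\bT^\g(\nu,n)$ of crystals of types $B_\infty$, $C_\infty$, $D_\infty$. His main theorems say that in a stable range the objects counted by these rules are in explicit bijection with those counted by the classical formulas. The purpose of this paper is to give a simpler proof of these theorems.

\subsection{Main results}
Let $\LR^\la_{\mu\nu}(\g)\subset\bT^\g(\nu,n)$ and $\LR^\mu_\la(\g)\subset \bT^\g(\mu,n)$ be Kwon's sets for the tensor product multiplicities and the Levi branching multiplicities; see Section \ref{subsec:rules}. An element $\bT$ of the spinor model has an upper part $\bT^{\tt body}$ and a lower part $\bT^{\tt tail}$. We prove that $\bT\mapsto(\bT^{\tt body},\bT^{\tt tail})$ is a bijection
\begin{equation}\label{eq:main1}
\LR^{\la}_{\mu\nu}(\g)\longrightarrow
\bigsqcup_{\gamma\in\cP}\bigsqcup_{\delta\in\cP_\g}\LR^{\gamma}_{\mu'\delta}\times\LR^{\la'}_{\gamma\nu'}
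\qquad\text{if $\ell(\la)\leq\tfrac12\min\{m,n\}$},
\end{equation}
and that $\bT\mapsto\bT^{\tt tail}$ is a bijection
\begin{equation}\label{eq:main2}
\LR^{\mu}_{\la}(\g)\longrightarrow\bigsqcup_{\delta\in\cP_\g}\LR^{\la'}_{\delta\mu'}
\qquad\text{if $\ell(\la)\leq\tfrac n2$}.
\end{equation}
These are Theorems 4.5 and 4.8 of \cite{K18} (we use the numbering of the arXiv version). Our proof gives more: \eqref{eq:main1} holds whenever $\ell(\la)+\ell(\mu)\leq m$ and $\ell(\la)+\ell(\nu)\leq n$, and \eqref{eq:main2} holds whenever $\ell(\la)+\ell(\mu)\leq n$.

The proof in \cite{K18} has two halves. The harder half takes an arbitrary element of the left-hand side and shows that its body and tail are semistandard and can be pulled apart. This is the Separation Lemma \cite[Lemma 4.3]{K18}. It is proved type by type from monotonicity properties of the model \cite[Lemma 3.4]{K18}, and in type $D$ it requires an analysis of tableaux of residue one. The easier half glues two Littlewood--Richardson tableaux into an element of the model.

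We observe that the harder half is not needed. An irreducible highest weight module is a quotient of a generalized Verma module, and the right-hand sides of \eqref{eq:main1} and \eqref{eq:main2} count multiplicities computed from the latter. So the left-hand sides are never larger than the right-hand sides. Gluing is injective, and hence it is bijective. We never examine an arbitrary element of the model, and the conditions for residue one need not even be stated.

Apart from textbook facts, we use one result: the theorem of \cite{K15,K16} that the spinor model is the crystal of an irreducible module (Theorem \ref{thm:model}). This is also the starting point of \cite{K18}, and it makes no reference to a stable range. None of the lemmas of \cite{K18} is assumed.

The ingredients have the following sources. The gluing construction, the decreasing subword in Step 1 of Lemma \ref{lem:glue}, and the idea of commuting tails past bodies are all Kwon's \cite[Section 4]{K18}. The comparison with generalized Verma modules is a standard tool for branching rules \cite{EW,HTW}. It was developed for crystals of types $B$ and $C$ in \cite{K12}, and in \cite[Section 6]{K18} the irreducibility of certain generalized Verma modules is deduced \emph{from} separation. Our contribution is to use the comparison in the other direction, as a substitute for separation. Later work extends separation to all highest weights by jeu de taquin, in types $B$ and $C$ \cite{K18b} and in type $D$ \cite{JK}, and obtains flagged Littlewood--Richardson rules \cite{LL,JK,Fr}; the symplectic rule is matched with Sundaram's in \cite{KT}. Those results go beyond the stable range and need longer arguments. We neither use nor reprove them.

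\subsection{Organization}
Section 2 fixes notation, and Section 3 recalls the part of the spinor model that we need. The whole proof is in Section 4. Section 5 records the consequences for classical groups.

\section{Preliminaries}

\subsection{Lie algebras of types $B$, $C$, and $D$}
We work over $\mathbb{C}$. Let $\cP$ be the set of partitions. For $\la\in\cP$, let $\la'$ be its conjugate, $\ell(\la)=\la'_1$ its length, and $\la^\pi$ its diagram rotated by $180^\circ$.

Fix $\g\in\{\mf b,\mf c,\mf d\}$, and let $\g_\infty$ be the Kac--Moody algebra of type $B_\infty$, $C_\infty$, or $D_\infty$ accordingly. Its weight lattice is $\Z\La_0\oplus\bigoplus_{i\geq1}\Z\epsilon_i$, where $\langle\La_0,\alpha_i^\vee\rangle=\delta_{i0}$. Its simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ $(i\geq 1)$ and the root $\alpha_0$ in the table below. The table also defines a number $\kappa$, a set $\cP_\g\subset\cP$, and a group $\G_n$ for $n\geq2$.
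\[
\begin{array}{c|c|c|l|l}
\g&\alpha_0&\kappa&\cP_\g&\G_n\\ \hline
\mf b&-\epsilon_1&1&\text{all partitions}&{\rm Pin}_n\ (n\text{ even}),\ {\rm Spin}_n\ (n\text{ odd})\\
\mf c&-2\epsilon_1&2&\text{all rows even}&{\rm Sp}_n\ (n\text{ even})\\
\mf d&-\epsilon_1-\epsilon_2&1&\text{all columns even}&{\rm O}_n
\end{array}
\]
Let $\mc P(\G_n)$ be the set of $\mu\in\cP$ with $\ell(\mu)\leq n/2$ if $\g=\mf b,\mf c$, and with $\mu'_1+\mu'_2\leq n$ if $\g=\mf d$. For $\mu\in\mc P(\G_n)$, put
\[
\La(\mu,n)=\frac n\kappa\La_0+\sum_{i\geq1}\mu'_i\epsilon_i .
\]
The value of this weight on $\alpha_0^\vee$ is $n-2\mu'_1$, $\frac n2-\mu'_1$, or $n-\mu'_1-\mu'_2$ for $\g=\mf b$, $\mf c$, or $\mf d$. Thus in all types
\begin{equation}\label{eq:pairing}
\langle\La(\mu,n),\alpha_0^\vee\rangle\geq\frac{n-2\ell(\mu)}{\kappa},\qquad
\langle\La(\mu,n),\alpha_i^\vee\rangle=\mu'_i-\mu'_{i+1}\quad(i\geq1).
\end{equation}

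For $k\geq4$, let $\g_k$ be the simple Lie algebra with simple roots $\alpha_0,\dots,\alpha_{k-1}$. Write $\g_k=\mf u^-\oplus\mf l_k\oplus\mf u^+$, where $\mf l_k\cong\mf{gl}_k$ is the Levi subalgebra with simple roots $\alpha_1,\dots,\alpha_{k-1}$, and $\alpha_0$ is a root of $\mf u^+$. For $\ell(\la)\le k$, let $W_\la$ be the irreducible $\mf l_k$-module with highest weight $\sum_i\la_i\epsilon_i$.

The roots of $\mf u^-$ are the $\epsilon_i+\epsilon_j$ $(i<j)$, together with the $\epsilon_i$ if $\g=\mf b$ and the $2\epsilon_i$ if $\g=\mf c$. The classical identities of Schur and Littlewood \cite[I.5, Examples 4 and 5]{Mac} state that
\[
\prod_{\text{roots $\beta$ of $\mf u^-$}}(1-e^\beta)^{-1}=\sum_{\delta\in\cP_\g}s_\delta(e^{\epsilon_1},\dots,e^{\epsilon_k}).
\]
By the Poincar\'e--Birkhoff--Witt (PBW) theorem the left-hand side is the character of $U(\mf u^-)$. So under the adjoint action of $\mf l_k$,
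\begin{equation}\label{eq:Littlewood}
U(\mf u^-)\cong\bigoplus_{\delta\in\cP_\g,\ \ell(\delta)\leq k}W_\delta .
\end{equation}

\subsection{Young tableaux and Littlewood--Richardson coefficients}
Let $SST(\eta)$ be the set of semistandard tableaux of (skew) shape $\eta$ with positive integer entries. The word $w(T)$ of a tableau reads its columns from right to left, each from top to bottom. A single column $C$, possibly empty, is identified with its word. We write $\hgt C$ for its height and $C(j)$ for its $j$th entry from the bottom, and we put
\[
C\trianglelefteq D\iff \hgt C\leq\hgt D\ \text{ and }\ C(j)\leq D(j)\ \text{ for }1\leq j\leq\hgt C .
\]
Thus a tableau in $SST(\delta^\pi)$ is a $\trianglelefteq$-increasing sequence of columns.

Let $P(w)$ be the tableau obtained by column inserting the letters of a word $w$ from left to right. Recall that an inserted letter $x$ bumps the smallest entry $\geq x$ of the first column into the next column, or goes to the bottom if there is no such entry. Write $w\equiv w'$ if $P(w)=P(w')$. A \emph{lattice word} is a word in which every prefix contains at least as many $i$'s as $(i+1)$'s, for all $i$. The relation $\equiv$ is compatible with concatenation, and it preserves content and the lattice property \cite{Ful}. We also need the following fact.
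\begin{equation}\label{eq:subword}
\begin{array}{c}
\text{In a lattice word of content $\tau$, every weakly decreasing}\\
\text{subword has length at most $\tau_1$.}
\end{array}
\end{equation}
Indeed, if a letter of the subword is the $j$th occurrence of its value in the word, then the next letter of the subword is at least the $(j+1)$st occurrence of its value.

For $\sigma\in\cP$, let $h_\sigma$ be the word of the tableau of shape $\sigma$ whose $i$th row consists of $i$'s. As in \cite{K18}, we represent Littlewood--Richardson tableaux by the sets
\[
\LR^\tau_{\sigma\eta}=\{\,V\in SST(\eta)\mid h_\sigma w(V)\text{ is a lattice word of content }\tau\,\},
\]
of cardinality $c^\tau_{\sigma\eta}$, and we identify $SST(\delta^\pi)$ with $SST(\delta)$ by the bijection $U\mapsto P(w(U))$.

Words carry the usual crystal structure of type $A$ \cite{HK}. Its highest weight elements are the lattice words, and $h_\sigma w$ is a lattice word if and only if $\varepsilon_i(w)\leq\sigma_i-\sigma_{i+1}$ for all $i\geq1$.

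\section{Spinor model}

\subsection{Two-column tableaux}
We follow \cite[Section 3]{K18}. For $a,b,c\geq0$, let $T$ be a semistandard tableau of shape $\la(a,b,c)=(2^{b+c},1^a)/(1^b)$. Its left column $T^{\tt L}$ has height $a+c$, and its right column $T^{\tt R}$ has height $b+c$. The lowest $a$ boxes of $T^{\tt L}$ form the \emph{tail} of $T$, and the other boxes of $T$ form its \emph{body}. The \emph{residue} of $T$ is the largest $p\leq\min\{a,b\}$ such that lowering $T^{\tt R}$ by $p$ rows gives a semistandard tableau.

The set $\bT^\g(a)$ consists of all such $T$, with $b$ and $c$ varying, that satisfy:
\begin{itemize}
\item[$\cdot$] for $\g=\mf b$: the residue is $0$;
\item[$\cdot$] for $\g=\mf c$: $b=0$ (so the residue is $0$);
\item[$\cdot$] for $\g=\mf d$: $b$ and $c$ are even, and the residue is at most $1$.
\end{itemize}

For $T\in\bT^\g(a)$, two further columns are defined as follows. Lower the boxes of $T^{\tt R}$ one at a time, starting with the lowest. Each goes as far as it can without passing the bottom of $T^{\tt L}$, meeting the previous box, or acquiring a larger entry on its left. Then move to the right every box of $T^{\tt L}$ that has no right neighbour. The resulting left and right columns are ${}^{\tt L}T$ and ${}^{\tt R}T$. If $T$ has residue $0$, exactly $a$ boxes move to the right.

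By a \emph{spin column} we mean any column $S$ if $\g=\mf b$, and a column of even height if $\g=\mf d$. It has residue $0$ and empty tail, and $S^{\tt L}={}^{\tt L}S=S$.

\subsection{Highest weight crystals}
The model is defined by a relation $\prec$ called admissibility \cite[Definition 3.2]{K18}. We need it only for residue $0$.

\begin{df}\label{df:adm}
Let $T\in\bT^\g(a)$. Let $S$ be an element of $\bT^\g(a')$ with $a'\leq a$, or a spin column, in which case $a'=0$. If $T$ and $S$ have residue $0$, then $T\prec S$ means that
\begin{itemize}
\item[(A1)] $T^{\tt R}\trianglelefteq{}^{\tt L}S$, and
\item[(A2)] ${}^{\tt R}T(j+a-a')\leq S^{\tt L}(j)$ for all $j\geq1$ for which the left side is defined.
\end{itemize}
\end{df}

Let $r=\lceil n/2\rceil$. If $\ell(\nu)\leq n/2$, then $\bT^\g(\nu,n)$ is the set of sequences $\bT=(T_1,\dots,T_r)$ with $T_1\prec\cdots\prec T_r$, where $T_i\in\bT^\g(\nu_i)$ for $i\leq n/2$, and $T_r$ is a spin column if $n$ is odd. Placing the bodies of the $T_i$ side by side with their bottoms aligned gives an array $\bT^{\tt body}$. Placing the tails side by side with their tops aligned gives an array $\bT^{\tt tail}$.

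In type $D$ the definition of $\prec$ has further clauses for residue $1$, and $\bT^{\mf d}(\nu,n)$ is defined by a variant when $\ell(\nu)>n/2$ \cite[Definitions 3.2 and 3.5]{K18}. All we need to know about these cases is contained in the next theorem. Put $w(\bT)=w(T_r)\cdots w(T_1)$.

\begin{thm}[{\cite[Theorem 7.4]{K15}, \cite[Theorem 4.4]{K16}}]\label{thm:model}
For $\nu\in\mc P(\G_n)$, the set $\bT^\g(\nu,n)$ is the crystal of the irreducible $\g_\infty$-module with highest weight $\La(\nu,n)$. The operators $\te_i,\tf_i$ with $i\geq1$ act through the word $w(\bT)$, and $\wt(\bT)=\frac n\kappa\La_0+\sum_im_i\epsilon_i$, where $m_i$ is the number of $i$'s in $\bT$.
\end{thm}

For $k\geq\max\{4,\nu_1\}$, the elements with entries at most $k$ are those whose weight lies in $\La(\nu,n)-\sum_{i<k}\Z_{\geq0}\alpha_i$. They therefore form the crystal of the finite-dimensional irreducible $\g_k$-module with highest weight $\La(\nu,n)$.

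\section{Stability of tensor products and branching}

\subsection{Counting and gluing}
Fix $\nu\in\mc P(\G_n)$ and $\sigma,\tau\in\cP$. We compare two finite sets:
\begin{itemize}
\item[$\cdot$] the set $X$ of $\bT\in\bT^\g(\nu,n)$ such that $h_\sigma w(\bT)$ is a lattice word of content $\tau$;
\item[$\cdot$] the set $Y$ of $(U,V)\in\bigsqcup_{\delta\in\cP_\g}SST(\delta^\pi)\times SST(\nu')$ such that $h_\sigma w(U)w(V)$ is a lattice word of content $\tau$.
\end{itemize}
Sorting the pairs in $Y$ by the content $\gamma$ of the prefix $h_\sigma w(U)$ gives
\begin{equation}\label{eq:Y}
Y=\bigsqcup_{\gamma\in\cP}\bigsqcup_{\delta\in\cP_\g}\LR^\gamma_{\sigma\delta}\times\LR^\tau_{\gamma\nu'} .
\end{equation}

\begin{lem}\label{lem:count}
We always have $|X|\leq|Y|$.
\end{lem}
\pf Take $k\geq\max\{4,\nu_1,\ell(\sigma),\ell(\tau)\}$, and let $L$ be the irreducible $\g_k$-module with highest weight $\La(\nu,n)$. Restrict $L$ to $\mf l_k$ and twist it by the character $-\frac n\kappa\La_0$. By Theorem \ref{thm:model} and the tensor product rule for crystals, $|X|$ is the multiplicity of $W_\tau$ in $W_\sigma\otimes L$.

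The highest weight vector of $L$ generates an $\mf l_k$-submodule $W_{\nu'}$, and by the PBW theorem the action map $U(\mf u^-)\otimes W_{\nu'}\to L$ is a surjection of $\mf l_k$-modules. So $|X|$ is at most the multiplicity of $W_\tau$ in $W_\sigma\otimes U(\mf u^-)\otimes W_{\nu'}$. By \eqref{eq:Littlewood}, this multiplicity is $\sum_{\gamma\in\cP}\sum_{\delta\in\cP_\g}c^\gamma_{\sigma\delta}c^\tau_{\gamma\nu'}=|Y|$.
\qed

\begin{lem}\label{lem:glue}
If $\tau_1+\ell(\nu)\leq n$, then every $(U,V)\in Y$ equals $(\bT^{\tt body},\bT^{\tt tail})$ for some $\bT\in X$.
\end{lem}
\pf By \eqref{eq:subword}, the bottom row of $U$ and the top row of $V$ have length at most $\tau_1$. So $U$ has at most $n$ columns, and $\ell(\nu)\leq\tau_1$, whence $\ell(\nu)\leq n/2$. Let $u_1\trianglelefteq\cdots\trianglelefteq u_n$ be the columns of $U$, padded with empty columns on the left. Let $v_1,\dots,v_r$ be the columns of $V$, padded on the right, so that $\hgt v_i=\nu_i$. If $n$ is odd, then $v_r$ is empty.

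\smallskip
\textsc{Step 1}. \emph{For $i\leq n/2$, every entry of $v_i$ exceeds every entry of $u_1,\dots,u_{2i}$.}

We may assume that $v_i$ and $u_{2i}$ are nonempty, so $i\leq\ell(\nu)$. The largest entry of $u_1,\dots,u_{2i}$ is $u_{2i}(1)$. Let $t_p$ be the top entry of $v_p$. If $t_i\leq u_{2i}(1)$, then
\[
u_n(1)\geq\cdots\geq u_{2i}(1)\geq t_i\geq\cdots\geq t_1
\]
is a subword of $w(U)w(V)$ of length $n-i+1>n-\ell(\nu)\geq\tau_1$. This contradicts \eqref{eq:subword}.

\smallskip
\textsc{Step 2}. \emph{There is $\bT\in\bT^\g(\nu,n)$ with body $U$ and tail $V$.}

For $i\leq n/2$, let $T_i$ have body $(u_{2i-1},u_{2i})$ and tail $v_i$. If $n$ is odd, let $T_r=u_n$. By Step 1, each $T_i$ is semistandard. Since $U$ has shape $\delta^\pi$ with $\delta\in\cP_\g$, we have $\hgt u_{2i-1}=\hgt u_{2i}$ in type $C$, and all $\hgt u_p$ are even in type $D$.

By Step 1 again, the lowest box of $u_{2i}$ cannot be lowered alongside $v_i$. Hence $T_i$ has residue $0$ and lies in $\bT^\g(\nu_i)$, and
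\[
T_i^{\tt L}=u_{2i-1}v_i,\qquad T_i^{\tt R}=u_{2i},\qquad {}^{\tt L}T_i=u_{2i-1},\qquad{}^{\tt R}T_i=u_{2i}v_i .
\]
For the pair $(T_i,T_{i+1})$, condition (A1) now reads $u_{2i}\trianglelefteq u_{2i+1}$. Condition (A2) compares $u_{2i}v_i$ with $u_{2i+1}v_{i+1}$ row by row, after a shift by $\nu_i-\nu_{i+1}$ that aligns the tops of $v_i$ and $v_{i+1}$. Both conditions hold because $U$ and $V$ are semistandard.

\smallskip
\textsc{Step 3}. \emph{We have $w(\bT)\equiv w(U)w(V)$, and hence $\bT\in X$.}

Let $C\trianglelefteq D$ be columns, and let $v$ be a column whose entries exceed those of $D$. We claim that
\begin{equation}\label{eq:commute}
D\,v\,C\equiv D\,C\,v .
\end{equation}
The tableau $P(Dv)$ is a single column. Insert the letters of $C$, top first. By descending induction on $j$, the entries $D(j),\dots,D(1)$ are still in place when $C(j)$ is inserted, and since $C(j)\leq D(j)$, it bumps $D(j)$ or an entry above it. So $v$ takes no part in these insertions, and $P(DvC)$ is $P(DC)$ with $v$ attached below its first column. This is also $P(DCv)$, because the entries of $v$ exceed those of $C$ and $D$. This proves \eqref{eq:commute}.

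The word $w(\bT)$ is obtained from $u_n\cdots u_1$ by placing each $v_i$ just after $u_{2i-1}$. For $i=2,3,\dots$ in turn, Step 1 and \eqref{eq:commute} let us move $v_i$ past $u_{2i-2},\dots,u_1$, one column at a time. The result is $u_n\cdots u_1v_r\cdots v_1=w(U)w(V)$.
\qed

\begin{prop}\label{prop:bij}
If $\tau_1+\ell(\nu)\leq n$, then $\bT\mapsto(\bT^{\tt body},\bT^{\tt tail})$ is a bijection $X\to Y$.
\end{prop}
\pf Lemma \ref{lem:glue} gives a map $Y\to X$, which is injective because $(U,V)$ is recovered as the body and tail of its image. By Lemma \ref{lem:count} it is bijective.
\qed

\subsection{The two bijections}\label{subsec:rules}
Let $\mu\in\mc P(\G_m)$, $\nu\in\mc P(\G_n)$, and $\la\in\mc P(\G_{m+n})$. Following \cite{K18}, let $\LR^\la_{\mu\nu}(\g)$ be the set of $\bT\in\bT^\g(\nu,n)$ such that
\[
\La(\mu,m)+\wt(\bT)=\La(\la,m+n),\qquad
\varepsilon_i(\bT)\leq\langle\La(\mu,m),\alpha_i^\vee\rangle\quad(i\geq0).
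\]
By the tensor product rule for crystals, it counts the components of highest weight $\La(\la,m+n)$ in $\bT^\g(\mu,m)\otimes\bT^\g(\nu,n)$.

\begin{thm}\label{thm:tensor}
Suppose that
\begin{itemize}
\item[(a)] $\ell(\la)+\ell(\mu)\leq m$ and $\ell(\la)+\ell(\nu)\leq n$, or
\item[(b)] $\ell(\la)\leq\frac12\min\{m,n\}$.
\end{itemize}
Then $\bT\mapsto(\bT^{\tt body},\bT^{\tt tail})$ is a bijection
\[
\LR^\la_{\mu\nu}(\g)\longrightarrow\bigsqcup_{\gamma\in\cP}\bigsqcup_{\delta\in\cP_\g}\LR^\gamma_{\mu'\delta}\times\LR^{\la'}_{\gamma\nu'} .
\]
\end{thm}
\pf Take $\sigma=\mu'$ and $\tau=\la'$, so that the target is $Y$. By \eqref{eq:pairing}, $\LR^\la_{\mu\nu}(\g)$ is the subset of $X$ on which the inequality for $i=0$ holds. If $Y$ is empty, then so is $X$ by Lemma \ref{lem:count}, and we are done. Otherwise $\mu,\nu\subset\la$ by \eqref{eq:Y}, so (b) implies (a), and we may assume (a).

An element $\bT\in X$ has $\ell(\la)-\ell(\mu)$ entries equal to $1$. Each application of $\te_0$ adds $\alpha_0$ to the weight, and so removes $\kappa$ of them. Therefore
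\[
\varepsilon_0(\bT)\leq\frac{\ell(\la)-\ell(\mu)}{\kappa}\leq\frac{m-2\ell(\mu)}{\kappa}\leq\langle\La(\mu,m),\alpha_0^\vee\rangle .
\]
Thus $\LR^\la_{\mu\nu}(\g)=X$, and Proposition \ref{prop:bij} applies.
\qed\medskip

Now let $\mu\in\mc P(\G_n)$ and $\la\in\cP$. Let $\LR^\mu_\la(\g)$ be the set of $\bT\in\bT^\g(\mu,n)$ with $\wt(\bT)=\frac n\kappa\La_0+\sum_i\la'_i\epsilon_i$ and $\varepsilon_i(\bT)=0$ for all $i\geq1$. It counts the components of $\bT^\g(\mu,n)$ isomorphic to $SST(\la')$ under the Levi subalgebra of type $A$.

\begin{thm}\label{thm:branching}
Suppose that $\ell(\la)+\ell(\mu)\leq n$ or $\ell(\la)\leq\frac n2$. Then $\bT\mapsto\bT^{\tt tail}$ is a bijection
\[
\LR^\mu_\la(\g)\longrightarrow\bigsqcup_{\delta\in\cP_\g}\LR^{\la'}_{\delta\mu'} .
\]
\end{thm}
\pf Take $\nu=\mu$, $\sigma=\emptyset$, and $\tau=\la'$, so that $X=\LR^\mu_\la(\g)$. The set $\LR^\gamma_{\emptyset\delta}$ has one element if $\gamma=\delta$ and none otherwise. So by \eqref{eq:Y}, the map $(U,V)\mapsto V$ identifies $Y$ with the target. If $Y$ is empty, then so is $X$. Otherwise $\mu\subset\la$, so either hypothesis gives $\ell(\la)+\ell(\mu)\leq n$, and Proposition \ref{prop:bij} applies.
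\qed

\begin{ex}
Let $\g=\mf b$, $n=8$, $\mu=(1,1,1)$, and $\la=(2,2,2,1,1)$. Here $\ell(\la)>n/2$, but $\ell(\la)+\ell(\mu)=n$. For $\delta=(5)$, the tableau $U$ is the row $11111$ and $V$ is the row $222$. They glue to
\[
\bT=\quad
\begin{array}{cc|cc|cc|cc}
\cdot&\cdot&\cdot&1&1&1&1&1\\ \hline
2&&2&&2&&&
\end{array}
\]
where the vertical lines separate $T_1,\dots,T_4$, and the horizontal line separates body from tail. We have $w(\bT)=11112122\equiv11111222=w(U)w(V)$.
\end{ex}

\begin{rem}
The bound $\ell(\la)+\ell(\mu)\leq n$ cannot be raised in all types at once. For $\g=\mf b$, $\mu=\emptyset$, and $\la=(1^{n+1})$, the target in Theorem \ref{thm:branching} has one element. The source is empty, since $n$ columns contain at most $n$ entries equal to $1$.
\end{rem}

\section{Branching rules for classical groups}

Let $\G={\rm Sp}$ or ${\rm O}$, and write $V^\la_H$ for the irreducible module of a group $H$ labelled by $\la$. The duality between $\g_\infty$ and $\G_n$ on a fermionic Fock space \cite{Wa} gives, by see-saw reciprocity and for all highest weights,
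\[
\bigl[V^\la_{\G_{m+n}}:V^\mu_{\G_m}\otimes V^\nu_{\G_n}\bigr]=\bigl|\LR^\la_{\mu\nu}(\g)\bigr|,\qquad
\bigl[V^\la_{{\rm GL}_n}:V^\mu_{\G_n}\bigr]=\bigl|\LR^\mu_\la(\g)\bigr| .
\]
See \cite[Section 5]{K18} for these equalities, which were not used above. Since $c^\tau_{\sigma\eta}=c^{\tau'}_{\sigma'\eta'}$, counting both sides of our bijections recovers the stable rules. We claim no novelty for the numerical formulas (cf.~\cite{Lw,EW,HTW}).

\begin{cor}
Under the hypotheses of Theorem \ref{thm:tensor} and Theorem \ref{thm:branching}, respectively,
\[
\bigl[V^\la_{\G_{m+n}}:V^\mu_{\G_m}\otimes V^\nu_{\G_n}\bigr]=\sum_{\gamma\in\cP}\sum_{\delta\in\cP_\g}c^\gamma_{\mu\delta'}c^\la_{\gamma\nu},\qquad
\bigl[V^\la_{{\rm GL}_n}:V^\mu_{\G_n}\bigr]=\sum_{\delta\in\cP_\g}c^\la_{\delta'\mu}.
\]
\end{cor}

\end{document}
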